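\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\begin{document}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\B{{\cal B}}
\def\Bb{\bar{B}^0}

\centerline{\large\bf Extraction of $a_2/a_1$ and the Sign of Its Phase
from $B\to DK(K^*)$ Decays}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf Abstract}
\bigskip
{\small Branching ratios determine the complex ratio $a_2/a_1$ only up to
complex conjugation. We show that this ambiguity is removed by isospin
symmetry together with the hadronic parameters of $B^-\to DK^{*-}$ and
$\Bb\to D\bar K^{*0}$, which are measured along with the angle $\gamma$. The
phase so obtained needs no form factors, factorization or SU(3) symmetry.
Final-state interactions are included, $W$ exchange is absent, and
annihilation is bounded by data. For $B\to DK^*$ we find
$|a_2/a_1|=0.46\pm0.07$ and $\arg(a_2/a_1)=-(90\pm16)^\circ$. In a Gaussian
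treatment of the published errors, the conjugate solution is disfavored at
$4.8\sigma$ and the whole half-plane $\Im(a_2/a_1)\geq0$ at $3.8\sigma$. The
same relation reveals a $2.5\sigma$ tension among the present data. The
color-suppressed coefficient of the $b\to u$ decay $B^-\to\bar D^0K^-$ is also
found to have a negative phase relative to $a_1$.}

\vskip 0.6cm
{\bf 1. Introduction}~~~
The decay $B^-\to D^0\pi^-$ occurs almost twice as often as $\Bb\to D^+\pi^-$,
although the parent mesons have nearly equal lifetimes. Only the first mode
receives both external and internal $W$ emission, so the comparison probes the
ratio of the parameters $a_2$ and $a_1$ of Bauer, Stech and Wirbel [1]. From
$B\to D^{(*)}\pi(\rho)$, Cheng and Tseng [2] obtained $a_1=1.01\pm0.06$ and
$a_2/a_1=0.22\pm0.06$. They stressed the sign of $a_2$ as a clue to the
nonfactorizable dynamics. Their parameters were real, and they pointed out that
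final-state interactions (FSI) and $W$ exchange had been left out.

Since then $a_1$ has been calculated to two loops in the heavy quark limit [3].
It is almost real, and its modulus exceeds the measured one [4]. The
observation of the color-suppressed modes showed that $a_2/a_1$ is about twice
as large as in Ref.~[2] and has a large phase [5]. Similar analyses were made
for $B\to DK^{(*)}$, where there is no $W$ exchange [6]. A fit to 31 branching
ratios with a universal $a_2$ and a real $a_1$ gives [7]
\begin{equation}
|a_2|=0.48\pm0.01,\qquad \arg a_2=(56.6^{+3.2}_{-3.8})^\circ .
\end{equation}

The question of a sign therefore returns, now for the imaginary part. The
$b\to c$ rates do not change when all amplitudes are replaced by their complex
conjugates. A fit to such rates describes $-56.6^\circ$ exactly as well as
$+56.6^\circ$, however precise the data become. Yet the sign is physical, and
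theories predict it. For instance, the perturbative QCD approach gives
$\arg(a_2/a_1)\approx-42^\circ$ for $B\to D\pi$ [8]. A recent global analysis
[9] goes beyond the $b\to c$ rates by fitting $\bar B\to DP$ and
$\bar B\to\bar DP$ together. It is restricted to pseudoscalar mesons $P$ and
relies on SU(3) symmetry, for which it requires a breaking of 60\%.

In this paper we determine the sign in $B\to DK^*$ from isospin alone, by using
the $b\to u$ amplitude as a phase reference common to charged and neutral $B$
decays. The isospin relations themselves are known. Jang and Ko, Gronau and
Rosner, and Gronau {\it et al.} [10] proposed them, with annihilation
neglected, as aids in measuring $\gamma$. We use them in the opposite direction
and keep the annihilation term. To our knowledge this is the first
model-independent evidence for the sign of $\Im(a_2/a_1)$ in a $b\to c\bar uq$
decay. The moduli given along the way are updates of the results in
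Refs.~[4,6].

\vskip 0.3cm
{\bf 2. Implications from isospin symmetry}~~~
Let $M$ stand for $K$ or $K^*$. Let $i,j,l$ label the light flavor ($1=u$,
$2=d$) in the $\bar B$ meson, the charmed meson and $M$, respectively. The
operators for $b\to c\bar us$ and $b\to u\bar cs$ are both isodoublets, and
neither has a penguin part. Four doublets can be coupled to a singlet in
exactly two ways. The most general amplitudes are therefore
\begin{equation}
A_{b\to c}=T\,\delta_{ij}\delta_{1l}+C\,\delta_{il}\delta_{1j},\qquad
A_{b\to u}=\big(\tilde C\,\delta_{il}\delta_{1j}
+\tilde A\,\delta_{i1}\delta_{jl}\big)e^{-i\gamma},
\end{equation}
or, mode by mode,
\begin{align}
A(\Bb\to D^+M^-)&=T, & A(B^-\to D^-\bar M^0)&=\tilde Ae^{-i\gamma},\nonumber\\
A(\Bb\to D^0\bar M^0)&=C, & A(\Bb\to\bar D^0\bar M^0)&=\tilde Ce^{-i\gamma},\\
A(B^-\to D^0M^-)&=T+C, &
A(B^-\to\bar D^0M^-)&=(\tilde C+\tilde A)e^{-i\gamma}.\nonumber
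\end{align}
These are the full matrix elements with outgoing states, so they contain all
FSI, elastic or not. Isospin breaking, expected at the percent level, is
neglected.

We define the complex parameters $a_{1,2}$ by
\begin{equation}
T={G_F\over\sqrt2}V_{cb}V_{us}^*\,a_1X_T,\qquad
C={G_F\over\sqrt2}V_{cb}V_{us}^*\,a_2X_C,\qquad k\equiv{X_C\over X_T},
\end{equation}
with the usual normalization
\begin{align}
K:&\quad X_T=f_K(m_B^2-m_D^2)F_0^{BD}(m_K^2), &
X_C&=f_D(m_B^2-m_K^2)F_0^{BK}(m_D^2),\nonumber\\
K^*:&\quad X_T=2m_Bp_cf_{K^*}F_1^{BD}(m_{K^*}^2), &
X_C&=2m_Bp_cf_DA_0^{BK^*}(m_D^2).
\end{align}
Here $p_c$ is the decay momentum and $\Gamma=p_c|A|^2/8\pi m_B^2$. Since $k$ is
real and positive, the phase of $a_2/a_1$ does not depend on the values of the
form factors.

It is convenient to work with
\begin{equation}
z\equiv{C\over T+C}=|z|e^{i\theta},\qquad
k\,{a_2\over a_1}={z\over1-z}={z-|z|^2\over|1-z|^2}.
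\end{equation}
The last form shows that $\Im(a_2/a_1)$ has the sign of $\sin\theta$. Let
$b_{+-}$, $b_{00}$ and $b_{0-}$ be the branching ratios of the three modes in
the left column of (3), the last one divided by
$\tau(B^-)/\tau(B^0)=1.076$ [11]. Then
\begin{equation}
|z|^2={b_{00}\over b_{0-}},\qquad
b_{0-}+b_{00}-b_{+-}-2\sqrt{b_{0-}b_{00}}\,\cos\theta=0 .
\end{equation}
This is all that the rates say about $z$.

When the neutral $D$ decays to a state common to $D^0$ and $\bar D^0$, the two
columns of (3) interfere [12]. Along with $\gamma$, experiments then measure
\begin{equation}
\zeta_-\equiv r_-e^{i\delta_-}={\tilde C+\tilde A\over T+C},\qquad
\zeta_0\equiv r_0e^{i\delta_0}={\tilde C\over C},
\end{equation}
which are usually denoted by $r_Be^{i\delta_B}$. Eliminating $\tilde C$ gives
the relation on which our analysis rests:
\begin{equation}
\zeta_-=z\,\zeta_0+\alpha,\qquad \alpha\equiv{\tilde A\over T+C},\qquad
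|\alpha|^2={\B(B^-\to D^-\bar M^0)\over\B(B^-\to D^0M^-)}.
\end{equation}
With $\Delta=\delta_--\delta_0$, the squared modulus of $\zeta_--z\zeta_0$
yields
\begin{equation}
2r_-r_0\sin\Delta\;\Im z=r_-^2+r_0^2|z|^2-|\alpha|^2-2r_-r_0\cos\Delta\;\Re z.
\end{equation}
Every quantity on the right is observable. Hence $a_2/a_1$ is fixed without
ambiguity unless $\sin\Delta=0$. Even an upper limit on $|\alpha|$ can be
enough. Dividing (9) by $\zeta_0$ and taking the imaginary part, we get
\begin{equation}
\big|\,r_0\,\Im z-r_-\sin\Delta\,\big|\leq|\alpha| .
\end{equation}
Thus $\Im(a_2/a_1)$ has the sign of $\sin\Delta$ whenever
$|\alpha|<r_-|\sin\Delta|$.

The relative phase convention for $D^0$ and $\bar D^0$ cancels in $\Delta$. So
does the ambiguity $(\gamma,\delta)\to(\gamma+\pi,\delta+\pi)$ of the
experimental fits. The reflection $(\gamma,\delta)\to(-\gamma,-\delta)$ is
excluded by the multibody $D$ decays, and independently by the global CKM fit.
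We take $\gamma=(63.2\pm2.3)^\circ$ [13].

\vskip 0.3cm
\centerline{\small Table I. Experimental input. Branching ratios [11] are in
units of $10^{-4}$.}
\begin{center}
\begin{tabular}{|c||c|c|}\hline
 & $M=K$ & $M=K^*$\\ \hline
$\B(\Bb\to D^+M^-)$ & $2.05\pm0.08$ & $4.5\pm0.7$\\
$\B(\Bb\to D^0\bar M^0)$ & $0.55\pm0.04$ & $0.45\pm0.06$\\
$\B(B^-\to D^0M^-)$ & $3.64\pm0.15$ & $5.3\pm0.4$\\ \hline
$r_-$ & $0.0984\pm0.0027$ [14] & $0.103\pm0.010$ [15]\\
$\delta_-$ & $(127.6\pm4.2)^\circ$ [14] & $(47^{+14}_{-12})^\circ$ [15]\\ \hline
$r_0$ & -- & $0.235\pm0.017$ [16]\\
$\delta_0$ & -- & $(192\pm7)^\circ$ [16]\\ \hline
\end{tabular}
\end{center}

The data are collected in Table I. For the moduli we also use
$|V_{cb}|=0.0411\pm0.0012$, $|V_{us}|=0.2243$, $\tau(B^0)=1.517$ ps,
$f_K=155.7$ MeV and $f_D=212$ MeV [11]. From the calculations in Refs.~[4,17]
we adopt $f_{K^*}=204\pm7$ MeV and
\begin{align}
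F_0^{BD}(m_K^2)&=0.672\pm0.011, & F_0^{BK}(m_D^2)&=0.363\pm0.012,\nonumber\\
F_1^{BD}(m_{K^*}^2)&=0.69\pm0.02, & A_0^{BK^*}(m_D^2)&=0.46\pm0.04 .
\end{align}
These give $k=0.83\pm0.03$ for $DK$ and $k=0.69\pm0.07$ for $DK^*$.

\vskip 0.3cm
{\bf 3. Moral from $B\to DK$ decays}~~~
For $M=K$ the data are precise, but we know of no measurement of $\zeta_0$. We
first see how much can be learned without it.

Eq.~(4) gives $\B(\Bb\to D^+K^-)=2.82\times10^{-4}|a_1|^2$. Thus
$|a_1|=0.85\pm0.03$, which reproduces the known deficit [4]. The mode
$D^0\bar K^0$ is observed through $K_S$ in untagged decays, so its entry in
Table I measures $|C|^2+|\tilde C|^2$ and is an upper bound on $b_{00}$. For
$\alpha=0$ the $b\to u$ part is $r_-^2b_{0-}=0.033\times10^{-4}$. If we
subtract this estimate with a 100\% error, Eqs.~(6) and (7) give
\begin{equation}
\left|{a_2\over a_1}\right|=0.60\pm0.04,\qquad
\arg{a_2\over a_1}=\pm(67\pm6)^\circ,\qquad \theta=\pm(46\pm4)^\circ .
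\end{equation}

Now consider the color-suppressed $b\to u$ amplitude. The experimental
convention for $\delta_-$ is $A(D^0\to K^+K^-)=A(\bar D^0\to K^+K^-)$, that is,
$CP|D^0\rangle=+|\bar D^0\rangle$. The current
$\bar c\gamma^0(1-\gamma_5)u$ goes into $-\bar u\gamma^0(1-\gamma_5)c$ under
$CP$. Evaluating it for a meson at rest and using Lorentz covariance, we have
\begin{equation}
\langle\bar D^0|\bar u\gamma^\mu(1-\gamma_5)c|0\rangle
=-\langle D^0|\bar c\gamma^\mu(1-\gamma_5)u|0\rangle .
\end{equation}
Signs of this kind are discussed in Ref.~[18]. We accordingly define
$\tilde a_2$ by
\begin{equation}
A(B^-\to\bar D^0K^-)=-{G_F\over\sqrt2}V_{ub}V_{cs}^*\,\tilde a_2X_C .
\end{equation}
This effective coefficient includes annihilation. Naive factorization without
annihilation would give $\tilde a_2=a_2$ and $\delta_0=180^\circ$.

From (4), (8) and (15),
\begin{equation}
{\tilde a_2\over a_1}={r_-\over Rk}\sqrt{b_{0-}\over b_{+-}}\;
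e^{i(\delta_--\pi+\omega)},\qquad
\cos\omega={b_{0-}+b_{+-}-b_{00}\over2\sqrt{b_{0-}b_{+-}}},
\end{equation}
where $\omega=\arg(1+C/T)$ and
$R=|V_{ub}V_{cs}/V_{cb}V_{us}|=0.386\pm0.010$ from the CKM fit [11]. Since
$|\omega|$ grows with $b_{00}$, the unsubtracted entry in Table I implies
$|\omega|\leq(22\pm2)^\circ$. Therefore
\begin{equation}
\left|{\tilde a_2\over a_1}\right|=0.39\pm0.02,\qquad
-(74\pm5)^\circ\leq\arg{\tilde a_2\over a_1}\leq-(30\pm5)^\circ .
\end{equation}
This phase is negative by six standard deviations, whichever sign holds in
(13).

Eq.~(17) does not fix the sign for $a_2$ itself, because no exact symmetry
relates $a_2$ to $\tilde a_2$. It does give a hint. If annihilation is
negligible, Eq.~(9) predicts $r_0\approx0.25$ and
\begin{equation}
\delta_0(DK)=(173\pm6)^\circ~~{\rm for}~\theta<0,\qquad
\delta_0(DK)=(82\pm6)^\circ~~{\rm for}~\theta>0 .
\end{equation}
Only the first value is close to $180^\circ$ and to the $\delta_0$ measured in
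$DK^*$.

\vskip 0.3cm
{\bf 4. Analyses of $B\to DK^*$ decays}~~~
For $M=K^*$ every ingredient of (9) has been measured or bounded. The charge of
the kaon in $\bar K^{*0}\to K^-\pi^+$ identifies the $B$ flavor at decay, so no
subtraction is needed in $b_{00}$. With $b_{0-}=(4.93\pm0.37)\times10^{-4}$,
Eq.~(7) gives
\begin{equation}
|z|=0.302\pm0.023,\qquad \theta=\pm(73\pm16)^\circ .
\end{equation}
To test other values of $\theta$, we propagate the three errors linearly
through the second relation in (7) at fixed $c=\cos\theta$. This gives
\begin{equation}
\chi^2_{\rm rate}(\theta)={(0.876-2.978\,c)^2\over
0.49+0.138\,(1-0.302\,c)^2+0.0036\,(1-3.31\,c)^2}.
\end{equation}

There are two complications. The first is annihilation. LHCb finds [19]
\begin{equation}
\B(B^-\to D^-\bar K^{*0})=(-8.7\pm5.3)\times10^{-7},
\end{equation}
with a limit of $4.9\times10^{-7}$ at 90\% C.L., so that $|\alpha|<0.030$. In
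order not to profit from the downward fluctuation, we move the central value to
zero and keep the error. By (9), this contributes
\begin{equation}
\chi^2_A=\left({|\alpha|/\alpha_0}\right)^4,\qquad \alpha_0^2=10^{-3}.
\end{equation}
The phase of $\alpha$ is left free.

The second is the width of the $K^*$. The measured $\zeta$'s are averages over
a region of the $DK\pi$ Dalitz plot that contains other amplitudes. For the
neutral mode, an amplitude analysis [20] finds that the average differs from
the resonant value by a factor $1.02^{+0.03}_{-0.01}\pm0.06$ in modulus and by
$0.02^{+0.03}_{-0.02}\pm0.11$ rad in phase. We therefore add errors of 7\% and
0.12 rad in quadrature. We assume the same allowance for the charged mode,
whose coherence factor $\kappa=0.95\pm0.06$ [15] is close to the neutral value
0.958 [20]. Thus
\begin{equation}
\zeta_-=(0.103\pm0.012)\,e^{i(47\pm15)^\circ},\qquad
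\zeta_0=(0.235\pm0.024)\,e^{i(192\pm10)^\circ}.
\end{equation}
We now test the sign in two ways, which involve different approximations.

(i) The first test uses only two $CP$ asymmetries of the charged mode. For a
$CP$-even final state of the $D$, the $B^\mp$ rates are proportional to
$1+r_-^2+2\kappa r_-\cos(\delta_-\mp\gamma)$. Their mean $R_{CP}$ and their
asymmetry $A_{CP}$ then obey
\begin{equation}
A_{CP}R_{CP}=2\kappa\sin\gamma\;\Im\zeta_-
=2\kappa\sin\gamma\,\big[\,|z|r_0\sin(\delta_0+\theta)+\Im\alpha\,\big].
\end{equation}
Here $2\kappa\sin\gamma=1.70$ and $|z|r_0=0.071\pm0.009$. The two solutions
(19) predict
\begin{equation}
A_{CP}R_{CP}=\begin{cases}+0.11, & \theta=-73^\circ;\\
-0.12, & \theta=+73^\circ.\end{cases}
\end{equation}
Annihilation at its experimental limit shifts either value by at most 0.05. The
measured values [15] are $(A_{CP},R_{CP})=(0.14\pm0.04,\;1.10\pm0.05)$ for
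$K^+K^-$ and $(0.31\pm0.09,\;0.96\pm0.09)$ for $\pi^+\pi^-$. The weighted mean
of the two products gives
\begin{equation}
A_{CP}R_{CP}=+0.18\pm0.04,\qquad \Im\zeta_-=0.107\pm0.025,
\end{equation}
which selects $\theta<0$. Since (24) is linear in $\Im\zeta_-$, we need not
extrapolate the error of a fitted angle.

To include annihilation, we minimize over $a=\Im\alpha$:
\begin{equation}
\chi^2_{\rm (i)}=\chi^2_{\rm rate}+\min_a\left[{(m-a)^2\over\sigma^2}
+{a^4\over\alpha_0^4}\right],\qquad m=0.107-0.071\sin(192^\circ+\theta).
\end{equation}
The width $\sigma=0.030$ combines the error in (26), the largest error of
$z\zeta_0$ in any direction (0.012), and the allowance for the charged $K^*$
width (0.012). The minimum lies at the unique root of $a+1800a^3=m$.

(ii) The second test uses the fitted phases in (23), and hence all the $D$ decay
modes of Ref.~[15]. They give $\Delta=-(145\pm18)^\circ$. Eq.~(9) can be
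written as
\begin{equation}
z={\zeta_-\over\zeta_0}\left(1-{\alpha\over\zeta_-}\right),\qquad
\theta=\Delta+\psi,\qquad |\sin\psi|\leq{|\alpha|\over r_-},
\end{equation}
where $\psi$ is the phase of the bracket. We may assume $|\alpha|<r_-$, and
hence $|\psi|<90^\circ$, since otherwise $\chi_A^2>100$. Let $d(\theta)$ be the
angular distance from $\theta$ to $-145^\circ$. With $\alpha_0/r_-=0.307$,
\begin{equation}
\chi^2_{\rm (ii)}=\chi^2_{\rm rate}+\min_{|\psi|<90^\circ}\left[
\left({d-\psi\over18^\circ}\right)^2+\left({\sin\psi\over0.307}\right)^4\right].
\end{equation}
This test omits the modulus $|\zeta_-/\zeta_0|=0.44\pm0.07$, which is
compatible with $|z|$ for $|\alpha|\approx\alpha_0$ and does not distinguish
$\theta$ from $-\theta$.

\vskip 0.3cm
\centerline{\small Table II. The functions (20), (27) and (29), with the
minimizing values of $a$ and $\psi$.}
\centerline{\small Angles are in degrees.}
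\begin{center}
{\small
\begin{tabular}{|c||c|c|c|c|c||c|c|c|c|c|c|}\hline
$\theta$ & $-150$ & $-120$ & $-97$ & $-73$ & $-45$ & 0 & 45 & 73 & 120 & 150
& 180\\ \hline
$\chi^2_{\rm rate}$ & 15.6 & 8.0 & 2.4 & 0.0 & 2.6 & 7.7 & 2.6 & 0.0 & 8.0
& 15.6 & 18.8\\ \hline
$10^3a$ & 26 & 22 & 21 & 23 & 28 & 36 & 41 & 42 & 40 & 37 & 32\\
$\chi^2_{\rm (i)}$ & 17.3 & 8.6 & 2.8 & {\bf 0.8} & 5.0 & {\bf 17.5} & 22.9
& 23.6 & 26.5 & 26.9 & 23.9\\ \hline
$\psi$ & 4 & 12 & 17 & 21 & 24 & 29 & 31 & 29 & 24 & 20 & 15\\
$\chi^2_{\rm (ii)}$ & 15.6 & 8.7 & {\bf 6.2} & 9.9 & 23.5 & 55 & 70 & 46 & 26.6
& 23.4 & {\bf 20.5}\\ \hline
\end{tabular}}
\end{center}

The results are shown in Table II, with the smallest entry for each half-plane
in boldface.\footnote{No deeper minimum lies between the entries with
$0\leq\theta\leq180^\circ$. In this range the second terms of (27) and (29) have
no interior minimum, and $\chi^2_{\rm rate}$ has only its zero at $73^\circ$.
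Bounding each term by its least value on intervals of $10^\circ$ gives
$\chi^2_{\rm (i)}>17$ and $\chi^2_{\rm (ii)}>20$ throughout.}
Imposing $\Im(a_2/a_1)\geq0$ raises the minimum by
\begin{equation}
\Delta\chi^2_{\rm (i)}=16.7,\qquad \Delta\chi^2_{\rm (ii)}=14.3 .
\end{equation}
The two tests share data and cannot be added. We quote the weaker one,
$\sqrt{\Delta\chi^2}=3.8$. The conjugate solution $\theta=+73^\circ$ has
$\Delta\chi^2_{\rm (i)}=22.8$, or $4.8\sigma$. Test (ii) rejects it more
strongly, but there the Gaussian error on $\Delta$ is extrapolated too far to
be trusted.

The result is not sensitive to the allowance assumed for the charged $K^*$. If
it is doubled, the widths in (27) and (29) become 0.0375 and $22^\circ$, and
the two numbers in (30) become 14 and 15.

With the sign chosen, we return to the rates. They give $|C/T|=0.316\pm0.032$
and
$\cos\arg(C/T)=(b_{0-}-b_{+-}-b_{00})/(2\sqrt{b_{+-}b_{00}})=-0.01\pm0.28$.
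Eq.~(4) gives $\B(\Bb\to D^+K^{*-})=4.54\times10^{-4}|a_1|^2$. Our result for
$B\to DK^*$ is thus
\begin{equation}
|a_1|=1.00\pm0.09,\qquad \left|{a_2\over a_1}\right|=0.46\pm0.07,\qquad
\arg{a_2\over a_1}=-(90\pm16)^\circ .
\end{equation}

The data are not fully consistent even for this solution. The minimum of
$\chi^2_{\rm (ii)}$ is 6.2 for one degree of freedom, a tension of $2.5\sigma$.
Its origin is seen by solving (9) for $\alpha$ with (19) and (23):
\begin{equation}
\Im\alpha=0.013\pm0.025,\qquad \Re\alpha=0.105\pm0.029\qquad(\theta<0).
\end{equation}
The imaginary part, which decides the sign, is consistent with zero. For
$\theta>0$ it would be $0.146\pm0.022$. The real part is larger than (21)
allows. The compromise reached in test (ii) is $\theta=-(97\pm13)^\circ$, or
$\arg(a_2/a_1)\approx-113^\circ$. Because of this tension we have used the
interference data in (31) only to choose the sign, and not to reduce the error.

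\vskip 0.3cm
{\bf 5. Discussion and conclusion}~~~
Eqs.~(17) and (31) come from different decay modes, and both give the
color-suppressed amplitude a negative phase relative to the color-allowed one.
This is the sign found for $D\pi$ in Ref.~[8]. If $a_2$ is taken to be
universal, as in the fit (1), one should use the complex conjugate of that
solution. The choice leaves all the fitted rates unchanged, but it reverses
every direct $CP$ asymmetry computed from the amplitudes.

Carrying the result over to the modes of Ref.~[2] requires further
assumptions. In the SU(3) limit, $B\to D\rho$ measures $(C-E)/(T+E)$, where $E$
is the $W$-exchange amplitude. The branching ratios of $\Bb\to D^+\rho^-$,
$D^0\rho^0$ and $D_s^+K^{*-}$ are about 76, 3.2 and 0.35 in units of $10^{-4}$
[11]. They are proportional to $|T+E|^2$, $|C-E|^2/2$ and $|E|^2$. Hence $E$
rotates the ratio by at most $\arcsin0.07+\arcsin0.23\approx17^\circ$. At
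central values, the phase in $D\rho$ is then also negative unless SU(3)
breaking rotates it by more than about $70^\circ$. For the $b\to c$ amplitudes
in $DK$ and $D\pi$ we have only the indication (18), and the sign there remains
to be established. A measurement of $\delta_0$ in $B^0\to DK_S$, with a better
limit on $B^-\to D^-\bar K^0$, would settle it for $DK$. Our method says
nothing about $a_2$ in $B\to\psi K^{(*)}$.

The result for $DK^*$ is evidence and falls short of $5\sigma$. The errors were
treated as Gaussian, and correlations among the inputs were neglected. The
hadronic parameters were taken from Refs.~[14--16]. It would be useful to
impose (9) on the full likelihood of the latest combination [13], which would
also test the tension in (32). Isospin predicts
\begin{equation}
\zeta_-(DK^{*-})=(0.071\pm0.009)\,e^{i(119\pm19)^\circ}+\alpha,\qquad
|\alpha|<0.030 .
\end{equation}
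The simplest resolutions are a rise in the measured $\delta_-$ or in
$\B(\Bb\to D^+K^{*-})$. The latter is known only to 16\% and dominates the
error of the phase in (31), so a new measurement of it is especially desirable.

In summary, the interference parameters measured along with $\gamma$ remove the
conjugation ambiguity that affects every extraction of $a_2/a_1$ from $b\to c$
rates. With FSI included and annihilation bounded by experiment, the
$B\to DK^*$ data give $a_2/a_1=(0.46\pm0.07)\,e^{-i(90\pm16)^\circ}$, with the
negative sign of the phase preferred at $3.8\sigma$.

\vskip 0.8cm
\centerline{\bf REFERENCES}
\begin{enumerate}

\item M. Bauer, B. Stech, and M. Wirbel, {\sl Z. Phys.} {\bf C34}, 103 (1987).

\item H.Y. Cheng and B. Tseng, {\sl Phys. Rev.} {\bf D51}, 6259 (1995).

\item M. Beneke, G. Buchalla, M. Neubert, and C.T. Sachrajda, {\sl Nucl. Phys.}
{\bf B591}, 313 (2000); T. Huber, S. Kr\"ankl, and X.Q. Li, {\sl JHEP}
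{\bf 09}, 112 (2016).

\item M. Bordone, N. Gubernari, T. Huber, M. Jung, and D. van Dyk, {\sl Eur.
Phys. J.} {\bf C80}, 951 (2020).

\item Z.Z. Xing, hep-ph/0107257; M. Neubert and A.A. Petrov, {\sl Phys. Lett.}
{\bf B519}, 50 (2001); H.Y. Cheng, {\sl Phys. Rev.} {\bf D65}, 094012 (2002).

\item C.W. Chiang and J.L. Rosner, {\sl Phys. Rev.} {\bf D67}, 074013 (2003);
Z.Z. Xing, hep-ph/0301024; S. Mantry, D. Pirjol, and I.W. Stewart, {\sl Phys.
Rev.} {\bf D68}, 114009 (2003); C.S. Kim, S. Oh, and C. Yu, {\sl Phys. Lett.}
{\bf B621}, 259 (2005).

\item S.H. Zhou, Y.B. Wei, Q. Qin, Y. Li, F.S. Yu, and C.D. L\"u, {\sl Phys.
Rev.} {\bf D92}, 094016 (2015).

\item Y.Y. Keum, T. Kurimoto, H.n. Li, C.D. L\"u, and A.I. Sanda, {\sl Phys.
Rev.} {\bf D69}, 094018 (2004).

\item B. Bhattacharya, R. Boumris, and D. London, arXiv:2610.20611.

\item J.H. Jang and P. Ko, {\sl Phys. Rev.} {\bf D58}, 111302 (1998);
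M. Gronau and J.L. Rosner, {\sl Phys. Lett.} {\bf B439}, 171 (1998);
M. Gronau, Y. Grossman, N. Shuhmaher, A. Soffer, and J. Zupan, {\sl Phys. Rev.}
{\bf D69}, 113003 (2004).

\item Particle Data Group, {\sl Phys. Rev.} {\bf D110}, 030001 (2024).

\item M. Gronau and D. London, {\sl Phys. Lett.} {\bf B253}, 483 (1991);
M. Gronau and D. Wyler, {\sl ibid.} {\bf B265}, 172 (1991); D. Atwood,
I. Dunietz, and A. Soni, {\sl Phys. Rev. Lett.} {\bf 78}, 3257 (1997).

\item LHCb Collaboration, R. Aaij {\it et al.,} arXiv:2611.26449.

\item LHCb Collaboration, R. Aaij {\it et al.,} {\sl JHEP} {\bf 12}, 141 (2021),
arXiv:2110.02350.

\item LHCb Collaboration, R. Aaij {\it et al.,} {\sl JHEP} {\bf 02}, 113 (2025),
arXiv:2410.21115.

\item LHCb Collaboration, R. Aaij {\it et al.,} {\sl JHEP} {\bf 05}, 025 (2024),
arXiv:2401.17934; we use the combination with the $D\to K_Sh^+h^-$ modes.

\item W.G. Parrott, C. Bouchard, and C.T.H. Davies, {\sl Phys. Rev.}
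{\bf D107}, 014510 (2023); A. Bharucha, D.M. Straub, and R. Zwicky, {\sl JHEP}
{\bf 08}, 098 (2016); J.A. Bailey {\it et al.,} {\sl Phys. Rev.} {\bf D92},
034506 (2015).

\item R. Fleischer, {\sl Nucl. Phys.} {\bf B659}, 321 (2003); {\sl ibid.}
{\bf B671}, 459 (2003).

\item LHCb Collaboration, R. Aaij {\it et al.,} {\sl Phys. Rev.} {\bf D93},
051101 (2016), arXiv:1512.02494.

\item LHCb Collaboration, R. Aaij {\it et al.,} {\sl Phys. Rev.} {\bf D93},
112018 (2016), arXiv:1602.03455.

\end{enumerate}
\end{document}
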